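\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}

\title[Endomorphisms of Artin groups of type D]{Endomorphisms of Artin groups of type D: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Castel--Paris classification of the endomorphisms of the Artin group $A[D_n]$, and of the homomorphisms in both directions between $A[D_n]$ and the braid group $A[A_{n-1}]$.
Like the original proof, it starts from the known endomorphisms of the braid group.
The remaining work, originally done in mapping class groups, is done here with reduced words in a free product of groups of order two.
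The proof does not depend on the parity of $n$, and it extends the classification from $n\ge6$ to $n\ge5$.

\smallskip\noindent
{\bf AMS Subject Classification\ \ } Primary: 20F36. Secondary: 20E06.

\smallskip\noindent
{\bf Keywords\ \ } Artin groups of type $D$, braid groups, endomorphisms, free products.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A \emph{Coxeter matrix} on a finite set $S$ assigns to each pair of distinct elements $s,t$ a value $m_{s,t}=m_{t,s}\in\{2,3,\dots,\infty\}$.
It is encoded by a \emph{Coxeter graph} $\Gamma$ on the vertex set $S$, in which an edge with label $m_{s,t}$ joins $s$ to $t$ whenever $m_{s,t}\ge3$.
The \emph{Artin group} $A[\Gamma]$ is generated by $S$, subject to one relation $sts\cdots=tst\cdots$, with $m_{s,t}$ letters on each side, for each finite $m_{s,t}$.
In this paper all labels equal $3$.
So adjacent generators satisfy the \emph{braid relation} $sts=tst$, and the other pairs commute.

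The basic example is the braid group on $n$ strands, $A[A_{n-1}]$.
Its automorphisms were found by Dyer--Grossman \cite{DG}, and its endomorphisms by Castel \cite{Cas} for $n\ge6$; the smaller cases are due to Chen--Kordek--Margalit \cite{CKM} and Orevkov \cite{Ore}.
For type $B_n$, see Charney--Crisp \cite{CC} on automorphisms and Paris--Soroko \cite{PS1} on endomorphisms.
For type $D_n$, Crisp--Paris \cite{CrP} computed the automorphisms that preserve a natural free normal subgroup, Soroko \cite{Sor} computed $\Aut(A[D_4])$, and Castel--Paris \cite{CaP} classified all endomorphisms for $n\ge6$.
Recently Paris--Soroko \cite{PS2} computed $\Aut(A[D_5])$, leaving the endomorphisms of $A[D_5]$ open (see \cite[Remark 5]{PS2}).

The proof in \cite{CaP} embeds $A[D_n]$ in the mapping class group of a punctured surface of genus $\lfloor\frac{n-1}{2}\rfloor$.
In addition to the endomorphisms of the braid group, it uses Castel's classification of the homomorphisms from braid groups to such mapping class groups, the Birman--Hilden theorem, essential reduction systems, and six lemmas on configurations of curves.
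It concludes with a discussion of four cases.

Our purpose is to prove the same classification (Theorems \ref{thm2_1}, \ref{thm2_2} and \ref{thm2_3}) without these additional tools.
The only classification result we quote is that of the endomorphisms of the braid group.
It cannot be bypassed: the braid group is a retract of $A[D_n]$, so Theorem \ref{thm2_3} implies it.
Our proof is valid for $n\ge5$, and to our knowledge the case $n=5$ of Theorems \ref{thm2_2} and \ref{thm2_3} is new.

Here is the idea.
The group $A[D_n]$ has index two in $K\rtimes A[A_{n-1}]$, where $K$ is the free product of $n$ groups of order two, with generators $x_1,\dots,x_n$.
A suitably normalized non-cyclic homomorphism $A[A_{n-1}]\to A[D_n]$ sends the full twist to a central element of this larger group times some $w\in K$.
Counting letters modulo $2$ shows that $w\ne1$.
The conjugacy class of $w$ is invariant under all braids, which forces $w$ to be conjugate to a power of $x_1\cdots x_n$.
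The image of the homomorphism centralizes $w$, and this determines it.

Several ingredients are borrowed.
The overgroup is the orbifold braid group of Allcock \cite{All}, and its use for the study of automorphisms of $A[D_n]$ is due to Crisp--Paris \cite{CrP}.
Arguments with braid-invariant conjugacy classes appear there and in Dyer--Grossman \cite{DG}; our Lemma \ref{lem3_4} is a variant for $K$ of \cite[Lemma 18]{DG}.
Studying a homomorphism through the images of the full twist and its roots is the strategy of Chen--Kordek--Margalit \cite{CKM}.
From Castel--Paris \cite{CaP} we keep the division into three theorems, the restriction to the two standard braid subgroups, and the short treatment of the cyclic case.

Section \ref{sec2} fixes the notation and states the results.
Section \ref{sec3} collects the quoted theorems and proves two lemmas on $K$.
Theorems \ref{thm2_1}, \ref{thm2_2} and \ref{thm2_3} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}, respectively.

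\section{Definitions and statements}\label{sec2}

Throughout, $n\ge5$.
The graph $A_{n-1}$ is a path with consecutive vertices $s_1,\dots,s_{n-1}$.
The graph $D_n$ is a path with consecutive vertices $t_1,\dots,t_{n-1}$, together with a vertex $t_n$ joined to $t_{n-2}$.
We abbreviate $A=A[D_n]$ and $B=A[A_{n-1}]$.

Let $\pi:A\to B$ send $t_i$ to $s_i$ for $i\le n-1$, and $t_n$ to $s_{n-1}$.
The homomorphism $s_i\mapsto t_i$ is a section of $\pi$, and we use it to regard $B$ as a subgroup of $A$.
Thus $s_i=t_i$ for $i\le n-1$.

Let $\Delta_A$ and $\Delta_D$ be the Garside elements of $B$ and $A$.
By Brieskorn--Saito \cite{BS}, the center of $B$ is generated by the full twist $\Delta_A^2=(s_1\cdots s_{n-1})^n$, and the center of $A$ by $\Delta_D^\kappa$, where $\kappa=1$ for $n$ even and $\kappa=2$ for $n$ odd.
The element $\Delta_D$ is a product of $n(n-1)$ standard generators.

We write $\ad_g$ for the map $u\mapsto gug^{-1}$.
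The \emph{conjugates} of a homomorphism $\varphi$ are the maps $\ad_g\circ\varphi$ with $g$ in the target group.
A homomorphism is \emph{cyclic} when its image is cyclic.
For a homomorphism defined on $A$ or $B$, this means that all standard generators have the same image.

Let $\zeta\in\Aut(A)$ exchange $t_{n-1}$ with $t_n$ and fix the other generators, and let $\chi\in\Aut(A)$ invert every generator.
The restriction of $\chi$ to $B$ is also denoted by $\chi$.
It inverts $\Delta_A^2$ and satisfies $\chi\circ\pi=\pi\circ\chi$.
Following \cite{CaP}, for $p,q\in\Z$ we consider the homomorphisms
\begin{align*}
\alpha_p&:A\to B\,, & \alpha_p(t_i)&=\pi(t_i)\,\Delta_A^{2p} &&(1\le i\le n)\,,\\
\beta_{p,q}&:B\to A\,, & \beta_{p,q}(s_i)&=t_i\,\Delta_A^{2p}\Delta_D^{\kappa q} &&(1\le i\le n-1)\,,\\
\gamma_p&:A\to A\,, & \gamma_p(t_i)&=t_i\,\Delta_D^{\kappa p} &&(1\le i\le n)\,.
\end{align*}

The next three theorems carry the same numbers in \cite{CaP}, where the last two are proved for $n\ge6$.

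\begin{thm}\label{thm2_1}
For $n\ge5$, every homomorphism $A[D_n]\to A[A_{n-1}]$ is either
\begin{itemize}
\item[(1)] cyclic, or
\item[(2)] conjugate to $\alpha_p\circ\psi$ for some $p\in\Z$ and $\psi\in\langle\chi\rangle$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm2_2}
For $n\ge5$, every homomorphism $A[A_{n-1}]\to A[D_n]$ is either
\begin{itemize}
\item[(1)] cyclic, or
\item[(2)] conjugate to $\psi\circ\beta_{p,q}$ for some $p,q\in\Z$ and $\psi\in\langle\zeta,\chi\rangle$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm2_3}
For $n\ge5$, every endomorphism of $A[D_n]$ is either
\begin{itemize}
\item[(1)] cyclic, or
\item[(2)] conjugate to $\psi\circ\beta_{p,q}\circ\pi$ for some $p,q\in\Z$ and $\psi\in\langle\zeta,\chi\rangle$, or
\item[(3)] conjugate to $\psi\circ\gamma_p$ for some $p\in\Z$ and $\psi\in\langle\zeta,\chi\rangle$.
\end{itemize}
\end{thm}

The following consequence is deduced as in \cite{CaP}.
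For $n=5$ its second assertion recovers the list of automorphisms found in \cite{PS2}.

\begin{corl}\label{corl2_4}
For $n\ge5$, the injective endomorphisms of $A[D_n]$ are those of type (3) in Theorem \ref{thm2_3}, and the automorphisms are the conjugates of the elements of $\langle\zeta,\chi\rangle$.
\end{corl}

\begin{proof}
Endomorphisms of types (1) and (2) identify $t_{n-1}$ with $t_n$.
Let $z:A\to\Z$ be the exponent sum.
Then $z\circ\gamma_p=(1+\kappa pn(n-1))\,z$.
The factor is non-zero, so $\Ker(\gamma_p)$ lies in $\Ker(z)$, on which $\gamma_p$ is the identity.
Hence $\gamma_p$ is injective.
If $\gamma_p$ is surjective, then the factor is $\pm1$, so $p=0$.
\end{proof}

The automorphisms $\ad_u\circ\psi$, with $u\in A$ and $\psi\in\langle\zeta,\chi\rangle$, form a group.
We call two homomorphisms to $A$ \emph{equivalent} if they differ by composition on the left with an element of this group.
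In proving Theorems \ref{thm2_2} and \ref{thm2_3} we may replace a homomorphism by an equivalent one.

\section{Braids and a free product}\label{sec3}

We quote two results on the braid group.
The first is due to Castel for $n\ge6$; for $n\ge5$ see \cite[Corollary 1.2]{CKM} or \cite[Theorem 1.6]{Ore}.

\begin{thm}[Castel \cite{Cas}, Chen--Kordek--Margalit \cite{CKM}, Orevkov \cite{Ore}]\label{thm3_1}
If $\varphi:B\to B$ is a non-cyclic homomorphism, then there are $b\in B$, $\psi\in\langle\chi\rangle$ and $p\in\Z$ such that $(\psi\circ\ad_b\circ\varphi)(s_i)=s_i\Delta_A^{2p}$ for all $i$.
\end{thm}

\begin{thm}[see Kim--Rolfsen \cite{KR}]\label{thm3_2}
The pure braid group has a total order invariant under left and right multiplication.
In particular, if $e,f$ are pure braids with $efe^{-1}=f^{-1}$, then $f=1$.
\end{thm}

Let $K=\langle x_1,\dots,x_n\mid x_1^2=\dots=x_n^2=1\rangle$.
Its elements of even length form a free subgroup $F$ of index two.
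The group $B$ acts on $K$ by Artin's formulas
\[
s_i(x_i)=x_ix_{i+1}x_i\,,\qquad s_i(x_{i+1})=x_i\,,\qquad s_i(x_j)=x_j\quad(j\ne i,i+1)\,.
\]
Set $G=K\rtimes B$, so that $bwb^{-1}=b(w)$ for $b\in B$ and $w\in K$.
The following is \cite[Proposition 2.3]{CrP} with the generators numbered in reverse order.
The basis of $F$ used there is $v_j=x_nx_{n-j}$, $1\le j\le n-1$.

\begin{thm}[Perron--Vannier \cite{PV}, Crisp--Paris \cite{CrP}]\label{thm3_3}
There is an isomorphism from $A$ onto $F\rtimes B$ that sends $t_i$ to $s_i$ for $i\le n-1$, and $t_n$ to $x_nx_{n-1}s_{n-1}=x_ns_{n-1}x_n$.
\end{thm}

From now on $A$ is this index two subgroup of $G$.
The projection $G\to B$ extends $\pi$, and we denote it by $\pi$ too.
Since $x_n$ commutes with $s_1,\dots,s_{n-2}$, the map $\ad_{x_n}$ restricts to $\zeta$ on $A$.
Hence \emph{conjugating a homomorphism to $A$ by any element of $G$ gives an equivalent homomorphism}.

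We will use four elements of $G$:
\[
\delta=x_1x_2\cdots x_n\,,\qquad a=s_1s_2\cdots s_{n-1}\,,\qquad r=x_1a\,,\qquad c=r^n\,.
\]
Each $s_i$ fixes $x_ix_{i+1}$, so $\delta$ commutes with $B$.
Artin's formulas give $a(x_j)=x_1x_{j+1}x_1$ for $j<n$ and $a(x_n)=x_1$, that is,
\begin{equation}\label{eq3_1}
rx_jr^{-1}=x_{j+1}\qquad\text{(indices modulo $n$)}\,.
\end{equation}
Expanding $a^n=(x_1r)^n$ we obtain
\begin{equation}\label{eq3_2}
\Delta_A^2=\delta c\,.
\end{equation}
The element $c$ commutes with $K$ by \eqref{eq3_1}, and with $B$ by \eqref{eq3_2}.
So $c$ is central in $G$, and $\pi(c)=\Delta_A^2$.
In particular, a power of $c$ that lies in $A$ is a power of $\Delta_D^\kappa$.

Every element of $K$ is represented by a unique \emph{reduced} word in the $x_j$, that is, a word with no two equal consecutive letters.
Likewise every conjugacy class is represented by a unique reduced \emph{cyclic} word, whose letters are arranged around an oriented circle (see Lyndon--Schupp \cite[Section IV.1]{LS}).

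\begin{lem}\label{lem3_4}
Let $w\in K$.
\begin{itemize}
\item[(1)] If $s_1(w)=s_2(w)=\dots=s_{n-2}(w)$, then $w\in\langle\delta,x_n\rangle$.
\item[(2)] If $s_i(w)$ is conjugate to $w$ in $K$ for all $1\le i\le n-1$, and the reduced cyclic word of $w$ contains all $n$ letters, then $w$ is conjugate in $K$ to a non-trivial power of $\delta$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), let $W$ be the reduced word of $w$ and let $N=n-1$.
For (2), let $W$ be the reduced cyclic word of $w$ and let $N=n$.

An \emph{$i$-block} of a word is a maximal non-empty string of consecutive letters from $\{x_i,x_{i+1}\}$.
The automorphism $s_i$ preserves the infinite dihedral group $\langle x_i,x_{i+1}\rangle$ and fixes the other letters.
So it acts on $W$ by replacing each $i$-block $u$ with the reduced word of $s_i(u)$, and the result is again reduced.
Moreover $s_i(u)=u$ if $u$ has even length, and $s_i(u)=x_ix_{i+1}u$ if $u$ has odd length.
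In the latter case the orbit of $u$ under $s_i$ is infinite.

We claim that $s_i$ fixes $W$ for all $i<N$.
In (2) this is the hypothesis.
In (1) we have $s_1(w)=s_3(w)$, since $n\ge5$.
Applying $s_3$ does not alter the sequence of $1$-blocks of $W$, so $s_1$ fixes each of them.
Thus $s_1(w)=w$, and the claim follows.

For $i<N$, therefore, $s_i$ permutes the finitely many words that occur as $i$-blocks of $W$.
Hence \emph{all these blocks have even length}.

In particular none has length one.
So every occurrence in $W$ of a letter $x_j$ with $j\le N$ has $x_{j+1}$ as a neighbor if $j<N$, and $x_{j-1}$ as a neighbor if $j>1$.
Following these neighbors in both directions, we see that the occurrence lies in a \emph{run}, by which we mean a subword $x_1x_2\cdots x_N$ or $x_N\cdots x_2x_1$.
If $1<j<N$, the neighbors determine the run.
If two runs shared an occurrence of $x_1$ or of $x_N$, then $W$ would contain
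\[
x_3\,(x_2x_1x_2)\,x_3\qquad\text{or}\qquad x_{N-2}\,(x_{N-1}x_Nx_{N-1})\,x_{N-2}\,,
\]
and hence a block of length three.
So the runs are disjoint, and $W$ is a concatenation of runs and of letters $x_j$ with $j>N$.
A run represents $(\delta x_n)^{\pm1}$ in (1) and $\delta^{\pm1}$ in (2), which proves both assertions.
\end{proof}

\begin{lem}\label{lem3_5}
Let $g\in K$, and let $k,\ell$ be integers, not both zero, such that $g\delta^\ell g^{-1}=\delta^k$.
Then $g\in\langle\delta\rangle$ and $k=\ell$.
\end{lem}

\begin{proof}
As $\delta$ has infinite order, both $k$ and $\ell$ are non-zero.
The Cayley graph of $K$, with one edge labeled $j$ between $u$ and $ux_j$, is a tree on which $K$ acts by left multiplication, preserving labels.
All non-trivial powers of $\delta$ have the same axis, namely the line $L$ through the vertices $\delta^i$, $i\in\Z$, along which the labels $1,2,\dots,n$ repeat periodically.
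Hence $gL=L$.
So $g$ is a vertex of $L$ whose two edges in $L$ are labeled $n$ and $1$, like those of the identity vertex.
The only such vertices are the powers of $\delta$.
Thus $g\in\langle\delta\rangle$, and then $k=\ell$.
\end{proof}

\section{Homomorphisms from $A[D_n]$ to $A[A_{n-1}]$}\label{sec4}

\begin{lem}\label{lem4_1}
A homomorphism $\varphi$ from $A$ or $B$ to any group is cyclic as soon as $\varphi(s_i)=\varphi(s_{i+1})$ for some $1\le i\le n-2$.
\end{lem}

\begin{proof}
Two elements that commute and satisfy the braid relation are equal.
Let $u=\varphi(s_i)=\varphi(s_{i+1})$.
Each of $\varphi(s_{i-1})$ and $\varphi(s_{i+2})$, when defined, satisfies both relations with $u$, so it equals $u$.
By induction $\varphi(s_j)=u$ for all $j$.
If the domain is $A$, then $\varphi(t_n)=u$ for the same reason, because $u=\varphi(t_1)=\varphi(t_{n-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2_1}]
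Let $\varphi:A\to B$ be non-cyclic.
By Lemma \ref{lem4_1} its restriction to $B$ is non-cyclic.
Since $\chi\circ\alpha_p=\alpha_p\circ\chi$, Theorem \ref{thm3_1} allows us to assume that $\varphi(t_i)=s_i\Delta_A^{2p}$ for $i\le n-1$.
Write $\varphi(t_n)=h\Delta_A^{2p}$.
We must show that $h=s_{n-1}$.

The elements $s_1,\dots,s_{n-1},h$ satisfy the defining relations of $A$.
In particular $h$ is conjugate to $s_{n-2}$, so its permutation is a transposition.
As $h$ commutes with $s_1,\dots,s_{n-3}$, this transposition commutes with all permutations of $\{1,\dots,n-2\}$.
Since $n-2\ge3$, it is $(n-1,n)$.

Put $s=s_{n-1}$ and $t=s_{n-2}$.
By the above, $e=tsht=thst$ and $f=hs^{-1}$ are pure braids.
We have
\[
es=th(sts)=(tht)st=h(thst)=he\,,
\]
and symmetrically $eh=se$.
Hence $efe^{-1}=sh^{-1}=f^{-1}$, and Theorem \ref{thm3_2} gives $f=1$.
\end{proof}

\section{Homomorphisms from $A[A_{n-1}]$ to $A[D_n]$}\label{sec5}

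The next proposition is the main step of the paper.

\begin{prop}\label{prop5_1}
Let $m\in\Z$, and let $\varphi:B\to A$ be a homomorphism with $(\pi\circ\varphi)(s_i)=s_i\Delta_A^{2m}$ for all $i$.
Then there are $g\in K$ and $k\in\Z$ such that
\[
\varphi(s_i)=g\,\delta^ks_i\,g^{-1}c^m\qquad(1\le i\le n-1)\,.
\]
\end{prop}

\begin{proof}
Since $\pi(c)=\Delta_A^2$, we have $\varphi(s_i)\in Ks_ic^m$ for all $i$.
As $Ka=Kr$, it follows that $\varphi(a)=vr\,c^{m(n-1)}$ for some $v\in K$.
Both $\varphi(a)$ and $c^{n-1}=r^{n(n-1)}$ lie in $A$, the latter because it is a square in $G$.
But $r\notin A$, so $v\notin A$.
In other words, $v$ has odd length.

Taking $n$-th powers gives
\[
\varphi(\Delta_A^2)=w\,c^{1+mn(n-1)}\,,\qquad\text{where}\quad w=v\,(rvr^{-1})\cdots(r^{n-1}vr^{1-n})\in K\,.
\]
By \eqref{eq3_1}, each letter of $v$ contributes exactly one copy of each $x_j$ to this product.
So the image of $w$ in the abelianization $(\Z/2\Z)^n$ of $K$ is $(1,\dots,1)$.
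Therefore the reduced cyclic word of $w$ contains all $n$ letters.

Since $\Delta_A^2$ is central in $B$ and $c$ is central in $G$, the element $w$ commutes with each $\varphi(s_i)$.
As $\varphi(s_i)\in Ks_ic^m$, this shows that $s_i(w)$ is conjugate to $w$ in $K$.
By Lemma \ref{lem3_4}\,(2), $w=g\delta^\ell g^{-1}$ with $g\in K$ and $\ell\ne0$.

Write $g^{-1}\varphi(s_i)\,g=u_is_ic^m$ with $u_i\in K$.
This element commutes with $\delta^\ell$, and so do $s_i$ and $c$.
Hence $u_i$ commutes with $\delta^\ell$, and Lemma \ref{lem3_5} gives $u_i=\delta^{k_i}$ for some $k_i\in\Z$.
The braid relations now read $2k_i+k_{i+1}=k_i+2k_{i+1}$, so all the $k_i$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2_2}]
Let $\varphi:B\to A$ be a homomorphism.
If $\pi\circ\varphi$ is cyclic, we repeat an argument of \cite{CaP}.
The elements $\varphi(s_3s_1^{-1})$ and $\varphi(s_4s_1^{-1})$ lie in the free group $F$ and satisfy the braid relation.
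Two elements of a free group that satisfy a non-trivial relation commute, so these two are equal.
Then $\varphi$ is cyclic by Lemma \ref{lem4_1}.

Suppose that $\pi\circ\varphi$ is not cyclic.
The map $\pi$ commutes with $\chi$ and with $\ad_b$ for $b\in B$.
So, by Theorem \ref{thm3_1}, $\varphi$ is equivalent to a homomorphism satisfying the hypothesis of Proposition \ref{prop5_1}.
After a further conjugation by an element of $K$, and using \eqref{eq3_2}, we get
\[
\varphi(s_i)=\delta^ks_ic^m=t_i\,\Delta_A^{2k}\,c^{m-k}\qquad(1\le i\le n-1)\,.
\]
This equality shows that $c^{m-k}\in A$.
Hence $c^{m-k}=\Delta_D^{\kappa q}$ for some $q\in\Z$, and $\varphi=\beta_{k,q}$.
\end{proof}

\section{Endomorphisms of $A[D_n]$}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm2_3}]
Let $\varphi$ be an endomorphism of $A$.
If $\varphi(t_{n-1})=\varphi(t_n)$, then $\varphi=\varphi|_B\circ\pi$, and $\varphi$ is of type (1) or (2) by Theorem \ref{thm2_2}.
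We assume from now on that $\varphi(t_{n-1})\ne\varphi(t_n)$, and show that $\varphi$ is equivalent to some $\gamma_p$.

By Lemma \ref{lem4_1}, $\varphi|_B$ is not cyclic.
By the first paragraph of the proof of Theorem \ref{thm2_2}, neither is $\pi\circ\varphi$.
So Theorem \ref{thm2_1} lets us assume, up to equivalence, that $\pi\circ\varphi=\alpha_m$ for some $m\in\Z$.
Proposition \ref{prop5_1} then applies to the restrictions to $B$ of both $\varphi$ and $\varphi\circ\zeta$.
After conjugating $\varphi$ by an element of $K$, we obtain $k,\ell\in\Z$ and $g\in K$ such that
\begin{equation}\label{eq6_1}
\varphi(t_i)=\delta^ks_i\,c^m\,,\qquad \varphi(\zeta(t_i))=g\,\delta^\ell s_i\,g^{-1}c^m\qquad(1\le i\le n-1)\,.
\end{equation}

For $i\le n-2$ these two elements coincide, which means that $s_i(g)=\delta^{-k}g\delta^\ell$.
The right-hand side does not depend on $i$, so $g\in\langle\delta,x_n\rangle$ by Lemma \ref{lem3_4}\,(1).
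In particular $s_1(g)=g$, and therefore $g\delta^\ell g^{-1}=\delta^k$.
If $g$ were a power of $\delta$, we would have $k=\ell$, and \eqref{eq6_1} would give $\varphi(t_{n-1})=\varphi(t_n)$.
So $g\notin\langle\delta\rangle$, and $k=\ell=0$ by Lemma \ref{lem3_5}.
Write
\[
g=\delta^{j_0}x_n\delta^{j_1}x_n\cdots x_n\delta^{j_d}\,,\qquad d\ge1\,,\quad j_1,\dots,j_{d-1}\ne0\,.
\]

We show that $d=1$.
Put $s=s_{n-1}$ and $H=\langle x_{n-1},x_n\rangle$.
The element $y=x_1\cdots x_{n-2}$ has infinite order and $\langle y,H\rangle=\langle y\rangle*H$.
Since $\delta\in yH$, this group is also the free product $\langle\delta\rangle*H$.
The automorphism $s$ fixes $\delta$ and preserves $H$, so it acts on normal forms in this free product syllable by syllable.
Now $\varphi(t_n)=g\,s(g)^{-1}\,s\,c^m$ commutes with $\varphi(t_{n-1})=s\,c^m$, so $s$ fixes $g\,s(g)^{-1}$.
If $d\ge2$, this element has the normal form
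\[
g\,s(g)^{-1}=\delta^{j_0}x_n\cdots\delta^{j_{d-1}}\,(x_nx_{n-1})\,\delta^{-j_{d-1}}\cdots x_{n-1}\delta^{-j_0}\,,
\]
where the outer factors are omitted if $j_0=0$.
Its first syllable in $H$ is $x_n$, which $s$ does not fix.
This contradiction proves that $d=1$.

Thus $g=\delta^{j_0}x_n\delta^{j_1}$.
Since $\delta$ commutes with $B$ and $x_nsx_n=t_n$, the formulas \eqref{eq6_1} become
\[
\delta^{-j_0}\,\varphi(t_i)\,\delta^{j_0}=t_i\,c^m\qquad(1\le i\le n)\,.
\]
The left-hand side lies in $A$, so $c^m=\Delta_D^{\kappa p}$ for some $p\in\Z$.
Hence $\varphi$ is equivalent to $\gamma_p$.
\end{proof}

\end{document}
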